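\documentclass[a4paper,11pt]{article}

\usepackage{framed}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\DeclareMathOperator{\reach}{reach}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\prob}{\textsc{Singleton Min-Max Reachability Temporal Ordering}}

\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Counting short paths to show that minimising\\ temporal reachability is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The order in which the edges of a graph become active determines how far an infection can travel from its source. Enright, Meeks and Skerman proved that it is $\NP$-complete to decide whether some order prevents every vertex from reaching more than $k$ vertices, even if $k$ and the maximum degree are bounded by constants.

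We give a short proof of their theorem. Counting the temporal paths with at most three edges shows that a cubic graph of girth at least seven has a suitable order for $k=8$ exactly when it is $3$-edge-colourable.

The argument lowers the degree bound from $29$ to $3$ and the value of $k$ from $30$ to $8$, and it applies equally to average reachability.
\end{abstract}

\section{Introduction}

In a temporal graph, a disease or a message can follow a path only if the edges of that path become active in chronological order. The number of vertices that can be reached in this way from a single source measures the size of the worst possible outbreak. Several ways of reducing this number have been studied, among them deleting edges \cite{emmz} and delaying them \cite{dp}.

Enright, Meeks and Skerman \cite{ems} considered the setting in which every edge must be kept but the order of the edges may be chosen. Their main hardness result \cite[Theorem~1]{ems} states that the resulting problem is $\NP$-complete, even when each edge can be scheduled independently and both the maximum degree and the permitted reachability $k$ are bounded by constants. Their proof, the only earlier one known to us, encodes a restricted form of satisfiability. Pendant leaves, in carefully chosen numbers, give each type of vertex its own budget, and a sequence of claims then determines the local order of the edges in any solution. The instances have maximum degree $29$ and $k=30$.

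Here we replace this analysis by a single count. In a cubic graph without short cycles, the vertices reach at least eight vertices on average, whatever the order. The excess over eight is bounded below by a sum of squares, and this sum can vanish only if the graph has a proper $3$-edge-colouring. Hardness then follows from the classical theorem of Holyer \cite{holyer}, once short cycles have been removed in a standard way.

Section~\ref{sec:model} sets out the model, Section~\ref{sec:problem} defines the problem, and Section~\ref{sec:summary} describes the results and what they owe to earlier work. The proof is in Section~\ref{sec:hard}.

\subsection{Model, notation, and an observation on short paths}
\label{sec:model}

Graphs are finite, simple and undirected. A graph is \emph{cubic} if all its vertices have degree three, and its \emph{girth} is the length of a shortest cycle. It is \emph{$3$-edge-colourable} if it has a \emph{proper} colouring of its edges with three colours, that is, one in which edges sharing a vertex receive different colours.

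An \emph{ordering} of $G=(V,E)$ is a bijection $t\colon E\to\{1,\ldots,|E|\}$, and $t(e)$ is the time at which $e$ is active. Every path is taken to have a specified first vertex, and a single vertex counts as a path with no edges. A path is \emph{temporal} if the times of its edges increase from first to last. We write $\reach_t(v)$ for the set of last vertices of temporal paths starting at $v$, so that $v\in\reach_t(v)$. The \emph{maximum reachability} and \emph{average reachability} of $t$ are the maximum and the mean of $|\reach_t(v)|$ over $v\in V$.

The union of two distinct paths with the same first and last vertices contains a cycle. This gives the following fact.

\begin{obs}\label{obs:girth}
In a graph of girth at least seven, distinct paths that start at the same vertex and have at most three edges each must end at different vertices.
\end{obs}

\subsection{The problem considered}
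\label{sec:problem}

We keep the name given to the problem in \cite{ems}.

\begin{framed}
\noindent
\textbf{\prob}\\
\textit{Input:} A graph $G$ and a positive integer $k$.\\
\textit{Question:} Does $G$ have an ordering with maximum reachability at most $k$?
\end{framed}

The word ``singleton'' distinguishes this from a more general problem in which prescribed classes of edges are scheduled together. Hardness of the singleton case implies hardness of the general one.

\begin{prop}\label{prop:np}
\prob\ is in $\NP$.
\end{prop}
\begin{proof}
An ordering $t$ serves as a certificate. To compute $\reach_t(v)$, start with the set $\{v\}$ and scan the edges in order of time; whenever an edge has one endpoint in the current set, add the other.
\end{proof}

\subsection{Summary of results}
\label{sec:summary}

We prove that the problem is $\NP$-complete on cubic graphs with $k=8$. The same proof raises the inapproximability threshold of $31/30$ in \cite{ems} to $9/8$. It also shows that minimising average reachability, a variant proposed in the conclusion of \cite{ems}, is $\NP$-hard.

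Two of our three lemmas use known ideas, and we prove them in full for completeness. Lemma~\ref{lma:girth} removes short cycles by the standard edge-replacement and parity argument; Kami\'nski and Lozin \cite{kl} already showed that edge colouring remains hard on graphs without short cycles. Lemma~\ref{lma:colour-order} is the three-colour case of the bound $2^{\chi'(G)}$ on achievable reachability in \cite{ems}, where $\chi'(G)$ is the chromatic index.

The new step is the converse, Lemma~\ref{lma:order-colour}. The closest earlier result we know is the lower bound of eight for deep binary trees, obtained in \cite{ems} by case analysis. The general idea of averaging over the vertices of an edge-ordered graph goes back at least to the work of Graham and Kleitman \cite{gk} on increasing trails.

\section{$\NP$-completeness for singleton edge classes}
\label{sec:hard}

This section proves the theorem of Enright, Meeks and Skerman in the following sharper form.

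\begin{thm}\label{thm:main}
\prob\ is $\NP$-complete, even when the input graph is cubic and $k=8$.
\end{thm}

Our starting point is the problem below, which is $\NP$-complete by Holyer's theorem \cite{holyer}.

\begin{framed}
\noindent
\textbf{\textsc{Cubic Edge Colouring}}\\
\textit{Input:} A cubic graph $H$.\\
\textit{Question:} Is $H$ $3$-edge-colourable?
\end{framed}

Fix a $3$-edge-colourable cubic graph $F$ of girth at least seven, and an edge $ab$ of $F$. Any such graph will do, and we take the McGee graph \cite{mcgee}, which has $24$ vertices.\footnote{This is the cycle $0,1,\ldots,23$ on $\mathbb{Z}_{24}$, with chords $\{i,i+12\}$ for $i\equiv0\pmod 3$ and $\{i,i+7\}$ for $i\equiv1\pmod 3$. It is cubic and has girth seven. Alternating two colours around the cycle and giving the chords a third yields a proper colouring.}

Given a cubic graph $H$, we form $G$ by replacing each edge $e=uv$ of $H$ with a new copy $F_e$ of $F-ab$ and two edges $ua_e$ and $vb_e$, where $a_e$ and $b_e$ are the copies of $a$ and $b$. Our instance is $(G,8)$.

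\begin{lma}\label{lma:girth}
The graph $G$ is cubic and has girth at least seven. It is $3$-edge-colourable if and only if $H$ is.
\end{lma}
\begin{proof}
Every vertex has degree three by construction. A cycle of $G$ meets some $F_e$, and only the edges $ua_e$ and $vb_e$ leave $F_e$. So the cycle either lies in $F_e$ or contains a path in $F_e$ from $a_e$ to $b_e$. Since $F$ has girth at least seven, such a path has at least six edges, and in both cases the cycle has at least seven.

Given a proper $3$-edge-colouring of $H$, give $ua_e$ and $vb_e$ the colour of $e$, and colour $F_e$ according to a proper $3$-edge-colouring of $F$ in which $ab$ has this colour. The result is proper.

Conversely, in a proper $3$-edge-colouring of $G$ each colour class is a perfect matching. As $F_e$ has an even number of vertices, each class contains both or neither of $ua_e$ and $vb_e$. These two edges therefore have the same colour, and giving that colour to $e$ colours $H$ properly.
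\end{proof}

We now turn a colouring into an ordering, and then an ordering into a colouring.

\begin{lma}\label{lma:colour-order}
Every $3$-edge-colourable graph has an ordering with maximum reachability at most $8$.
\end{lma}
\begin{proof}
Schedule the edges of colour $1$ first, then those of colour $2$, then those of colour $3$. Consecutive edges of a path have different colours, so the colours strictly increase along a temporal path. A vertex meets at most one edge of each colour, so a temporal path is determined by its first vertex and the set of colours it uses. There are $2^3=8$ such sets.
\end{proof}

\begin{lma}\label{lma:order-colour}
Let $G=(V,E)$ be a cubic graph of girth at least seven. If $G$ has an ordering $t$ with average reachability at most $8$, then $G$ is $3$-edge-colourable.
\end{lma}
\begin{proof}
For an edge $e$ with endpoint $v$, let $r_v(e)\in\{0,1,2\}$ be the number of edges at $v$ that are earlier than $e$. The three edges at $v$ receive three different values. It is therefore enough to show that $r_u(e)=r_v(e)$ for every edge $e=uv$, since this common value is then a proper colouring.

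Put $n=|V|$. We count the temporal paths with at most three edges. There are $n$ with no edges and $2|E|=3n$ with one edge. There are also $3n$ with two edges, because each of the three pairs of edges at a vertex forms a temporal path in exactly one direction.

For paths with three edges, fix the middle edge $e=uv$, and write $p=r_u(e)$ and $q=r_v(e)$. To cross $e$ from $u$ to $v$, we choose one of the $p$ earlier edges at $u$ and one of the $2-q$ later edges at $v$. Every choice gives a path, as $G$ has no triangles. Counting both directions, the number of temporal paths with middle edge $e$ is
\[
p(2-q)+q(2-p)\;=\;p(2-p)+q(2-q)+(p-q)^2 .
\]
Now sum over $e$. The first two terms on the right contribute $0\cdot2+1\cdot1+2\cdot0=1$ for each vertex, and so $n$ in all.

By Observation~\ref{obs:girth}, the paths we have counted from any one vertex all end at different vertices. Hence
\[
8n\;\ge\;\sum_{v\in V}|\reach_t(v)|\;\ge\;n+3n+3n+n+\sum_{e=uv\in E}\bigl(r_u(e)-r_v(e)\bigr)^2 ,
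\]
and every square in the last sum must be zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:np} gives membership of $\NP$, and the cubic graph $G$ can be built from $H$ in polynomial time. If $H$ is $3$-edge-colourable, then $(G,8)$ is a yes-instance by Lemmas~\ref{lma:girth} and~\ref{lma:colour-order}. If $(G,8)$ is a yes-instance, then some ordering has maximum reachability, and hence average reachability, at most $8$. So $H$ is $3$-edge-colourable by Lemmas~\ref{lma:girth} and~\ref{lma:order-colour}.
\end{proof}

The smallest achievable maximum reachability of $G$ is thus at most $8$ if $H$ is $3$-edge-colourable, and at least $9$ otherwise. An approximation with ratio below $9/8$ would distinguish these cases.

\begin{cor}
For every $c<9/8$, it is $\NP$-hard to approximate the smallest achievable maximum reachability within a factor of $c$, even on cubic graphs.
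\end{cor}

Since Lemma~\ref{lma:order-colour} assumes only a bound on the average, the same reduction gives one more result.

\begin{cor}
It is $\NP$-complete to decide whether a cubic graph has an ordering with average reachability at most $8$.
\end{cor}

\section{Conclusions and future work}

On cubic graphs of girth at least seven, finding an ordering with maximum reachability at most eight is equivalent to finding a proper $3$-edge-colouring. This equivalence accounts for the hardness of the problem with bounded degree and bounded $k$.

The degree bound in Theorem~\ref{thm:main} cannot be lowered unless $\mathsf{P}=\NP$. Indeed, a graph of maximum degree at most two is $3$-edge-colourable, so it is a yes-instance for every $k\ge8$ by Lemma~\ref{lma:colour-order}. For smaller $k$, the constraints involve only boundedly many consecutive edges of a path or cycle, and dynamic programming applies. We have not determined the smallest $k$ for which the problem is hard. Our argument also does not address two questions raised in \cite{ems}: the complexity of the problem on trees of unbounded degree, and the existence of an approximation ratio independent of the degree.

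\end{document}
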